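\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\vol}{\mathop\mathrm{vol}\nolimits}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Trees of cones and functional Santal\'o inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Fradelizi-Meyer functional Santal\'o inequality, for an arbitrary integrable function and all weights at once. It uses only the Pr\'ekopa-Leindler inequality and the intermediate value theorem. The new ingredient is a balancing lemma for monotone functions, which produces a Yao-Yao equipartition of a measure from one of its marginal.
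\end{abstract}

\section*{Introduction}

Write $x\cdot y$ for the scalar product of $\R^n$, $\abs{x}$ for the Euclidean norm and $v_n$ for the volume of the unit ball. The polar $K^\circ$ of a set $K\subset\R^n$ consists of the points $y$ such that $x\cdot y\leq 1$ for every $x\in K$. According to the Blaschke-Santal\'o inequality \cite{santalo}, every set $K$ of finite measure has a translate $K-c$ for which
\begin{equation}
\label{bs}
\vol_n(K)\,\vol_n\bigl((K-c)^\circ\bigr)\leq v_n^2 .
\end{equation}
We are concerned with a functional extension of this fact, which we state in the terminology of Lehec \cite{lehec}. Call a measurable function $\rho:\R_+\to\R_+$ a \emph{weight} if $\rho(\abs{x})$ is integrable on $\R^n$.

\begin{Def}
A point $c\in\R^n$ is a \emph{Santal\'o point} for the integrable function $f:\R^n\to\R_+$, with respect to the weight $\rho$, if every Borel function $g:\R^n\to\R_+$ such that
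\begin{equation}
\label{duality}
f(c+x)\,g(y)\leq \rho\bigl(\sqrt{x\cdot y}\bigr)^2 \qquad\text{whenever } x\cdot y\geq 0
\end{equation}
satisfies
\begin{equation}
\label{conclusion}
\int_{\R^n} f\,\int_{\R^n} g\leq\Bigl(\int_{\R^n}\rho(\abs{x})\,dx\Bigr)^2 .
\end{equation}
\end{Def}

\begin{Thm}
\label{main}
For every integrable $f:\R^n\to\R_+$, there is a point $c$ which is a Santal\'o point for $f$ with respect to all weights simultaneously. When $f$ is even one can take $c=0$.
\end{Thm}

Ball \cite{ball-thesis} treated even functions, and Artstein, Klartag and Milman \cite{akm} treated general functions with the Gaussian weight, a case for which Lehec \cite{lehec-direct} found a short induction. Arbitrary weights are due to Fradelizi and Meyer \cite{fm}, whose argument, written for log-concave $f$ in the non-even case, rests on \eqref{bs} and on Brouwer's theorem. Lehec \cite{lehec} proved the statement above by applying the Pr\'ekopa-Leindler inequality on each cone of a Yao-Yao equipartition of $f$.

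Most of the work in that proof lies in the existence of the equipartition, which is quoted from \cite{yaoyao,lehec-yaoyao}. Both papers bisect the measure by a hyperplane, then look for a direction along which the two halves project to measures with the same center. For this the center has to be unique and to depend continuously on the measure. Yao and Yao \cite{yaoyao} assume a regular positive density and conclude with the Borsuk-Ulam theorem. Lehec \cite{lehec-yaoyao} concludes with the intermediate value theorem, after proving uniqueness for measures of full support and stability under weak convergence, and he reaches general measures by approximation.

We keep Lehec's use of the Pr\'ekopa-Leindler inequality, but we build the cones in the opposite order. We take the cones of a marginal, leave them fixed, and bisect the cylinders above them. The unknowns are then real numbers, and Lemma~\ref{pair} eliminates them one at a time. No uniqueness, continuity of a center, approximation or fixed point theorem is needed. The fact that a Yao-Yao partition lies above a partition of the marginal is known as a property of the finished object, see \cite{lehec-yaoyao} and especially Manta and Sober\'on \cite[Section~2]{manta-soberon}. Replacing two equalized quantities by their common value is also a familiar device in partition problems, see for instance \cite{aak}.

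Inequality \eqref{bs} is not used in the proof. It is the special case of Theorem~\ref{main} in which $f$, $g$ and $\rho$ are the indicator functions of $K$, $(K-c)^\circ$ and $[0,1]$.

\section{Trees of cones}

A \emph{word} is a finite sequence of the letters $+$ and $-$, possibly the empty sequence $\emptyset$. Juxtaposition denotes concatenation: $\sigma+$ and $+\sigma$ are obtained by adding the letter $+$ at the end and at the beginning of $\sigma$. We write $\eps|k$ for the word formed by the first $k$ letters of $\eps$.

\begin{Def}
A \emph{tree} of depth $n$ is a family of vectors $(v_\sigma)$, indexed by the words of length at most $n$, such that $v_{\sigma-}=-v_{\sigma+}$ for every $\sigma$ of length less than $n$. Its \emph{root} is $v_\emptyset$. The \emph{cones} of a tree of depth $n$ in $\R^n$ are the $2^n$ sets
\[
C_\eps=\Bigl\{v_\emptyset+\sum_{k=1}^n r_k v_{\eps|k}\ :\ r_1,\dotsc,r_n\geq 0\Bigr\},\qquad \eps\in\{+,-\}^n .
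\]
\end{Def}

Given $y\in\R^n$, we can choose the letters of $\eps$ one after the other so that $y\cdot v_{\eps|k}\geq0$ at each step. In other words
\begin{equation}
\label{cover}
\R^n=\bigcup_{\eps}D_\eps,\qquad\text{where } D_\eps=\{y\ :\ y\cdot v_{\eps|k}\geq 0\text{ for }k=1,\dotsc,n\}.
\end{equation}

Our aim is to find a tree whose cones all have the same mass. Call $F:\R^m\to[0,1]$ a \emph{ramp} if it is continuous, non-decreasing in each variable, and tends to $0$ (respectively to $1$) when any one variable tends to $-\infty$ (respectively to $+\infty$), the others being fixed.

\begin{Lem}
\label{pair}
Let $m\geq1$ and let $F_+,F_-$ be ramps on $\R^{m}\times\R$. There are a ramp $F$ on $\R^m$ and a map $\theta:\R^m\to\R$ such that
\[
F(a)=F_+\bigl(a,\theta(a)\bigr)=F_-\bigl(a,-\theta(a)\bigr)\qquad\text{for all }a\in\R^m .
\]
\end{Lem}

\begin{proof}
The continuous function $t\mapsto F_+(a,t)-F_-(a,-t)$ has limits $-1$ and $1$ at $-\infty$ and $+\infty$. Let $\theta(a)$ be any of its zeros, and define $F(a)$ by the formula above. The quantities $F_+(a,t)$ and $F_-(a,-t)$ are monotone in $t$ in opposite directions and equal $F(a)$ at $t=\theta(a)$. Hence, for all $a$ and $t$,
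\[
\min\bigl(F_+(a,t),F_-(a,-t)\bigr)\leq F(a)\leq\max\bigl(F_+(a,t),F_-(a,-t)\bigr).
\]
Taking $t=0$ shows that $F$ has the required limits. Next fix $b\in\R^m$ and take $t=\theta(b)$. Both bounds are then continuous and non-decreasing functions of $a$, equal to $F(b)$ at $a=b$. So $F$ is continuous at $b$, and $F(a)\geq F(b)$ if $a\geq b$ coordinatewise.
\end{proof}

\begin{Lem}
\label{balance}
Let $F_\eps$, $\eps\in\{+,-\}^n$, be ramps on $\R^{n+1}$. There is a tree $(t_\sigma)$ of depth $n$ in $\R$ such that
\[
F_\eps(t_\emptyset,t_{\eps|1},\dotsc,t_{\eps|n})=\tfrac12\qquad\text{for every }\eps .
\]
\end{Lem}

\begin{proof}
For $n=0$ this is the intermediate value theorem. Let $n\geq1$. For each word $\sigma$ of length $n-1$, apply Lemma~\ref{pair} to $F_{\sigma+}$ and $F_{\sigma-}$ to get $F_\sigma$ and $\theta_\sigma$. By induction there is a tree of depth $n-1$ such that $F_\sigma(a_\sigma)=1/2$ for all these $\sigma$, where $a_\sigma=(t_\emptyset,t_{\sigma|1},\dotsc,t_{\sigma|n-1})$. Extend it by $t_{\sigma\pm}=\pm\theta_\sigma(a_\sigma)$.
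\end{proof}

\begin{Prop}
\label{cones}
Let $\mu$ be a Borel probability measure on $\R^n$ which vanishes on affine hyperplanes. There is a tree of depth $n$ in $\R^n$ all of whose cones have measure $2^{-n}$. If $\mu$ is even, the root can be taken to be $0$.
\end{Prop}

\begin{proof}
We prove the first assertion by induction, the case $n=0$ being trivial. Let $\mu$ be a measure on $\R^n\times\R$ as in the statement. Its marginal on $\R^n$ also vanishes on hyperplanes, so there is a tree $(v_\sigma)$ in $\R^n$ whose cones satisfy $\mu(C_\eps\times\R)=2^{-n}$.

Fix $\eps$. The cone $C_\eps$ is not contained in a hyperplane, so $v_{\eps|1},\dotsc,v_{\eps|n}$ is a basis. Let $r_1(x),\dotsc,r_n(x)$ be the coordinates of $x-v_\emptyset$ in this basis, and set
\[
F_\eps(a_0,\dotsc,a_n)=2^n\,\mu\Bigl\{(x,s)\in C_\eps\times\R\ :\ s\leq a_0+\sum_{k=1}^n a_k r_k(x)\Bigr\}.
\]
This is a ramp. It is non-decreasing because $r_k\geq0$ on $C_\eps$. Its continuity and its limits follow from dominated convergence, because the hyperplanes $\{s=a_0+\sum a_kr_k(x)\}$ and $\{r_k(x)=0\}$ have measure $0$.

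Let $(t_\sigma)$ be given by Lemma~\ref{balance}, and define a tree of depth $n+1$ in $\R^n\times\R$ by
\[
w_\sigma=(v_\sigma,t_\sigma)\quad\text{for $\sigma$ of length at most $n$},\qquad
w_{\eps\pm}=(0,\pm1)\quad\text{for $\eps$ of length $n$}.
\]
Its cones of indices $\eps+$ and $\eps-$ are the parts of $C_\eps\times\R$ lying above and below the hyperplane $\{s=t_\emptyset+\sum t_{\eps|k}\,r_k(x)\}$. By the choice of $(t_\sigma)$, each has measure $2^{-n-1}$. This completes the induction.

Now let $\mu$ be even on $\R^n=\R\times\R^{n-1}$. The half-space $H=\{(s,x):s>0\}$ has measure $1/2$. Let $\nu$ be the image of $2\mu|_H$ under the map $P(s,x)=x/s$. The preimage of a hyperplane under $P$ is contained in a hyperplane, so the first assertion applies to $\nu$. It gives a tree $(v_\sigma)$ in $\R^{n-1}$ with cones $C_\eps$. Define a tree of depth $n$ in $\R^n$ by
\[
w_\emptyset=0,\qquad w_{\pm}=\pm(1,v_\emptyset),\qquad w_{\pm\sigma}=\pm(0,v_\sigma)\quad\text{for }\sigma\neq\emptyset .
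\]
Its cone of index $+\eps$ coincides with $P^{-1}(C_\eps)$ outside the hyperplane $\{s=0\}$, so it has measure $\nu(C_\eps)/2=2^{-n}$. The cone of index $-\eps$ is its reflection in the origin, and so has the same measure.
\end{proof}

Although we do not need this, the induction also proves the theorem of Yao and Yao in the generality of \cite{lehec-yaoyao}. Indeed, each step cuts cylinders in two, so the cones tile the space, and by \eqref{cover} every closed half-space containing the root contains one of them.

\section{Proof of the Fradelizi-Meyer inequality}

We use the Pr\'ekopa-Leindler inequality (see \cite{ball}) in the following form: if $\varphi_1,\varphi_2,\varphi_3:\R^n\to\R_+$ are integrable and $\varphi_1(u)\varphi_2(w)\leq\varphi_3\bigl(\frac{u+w}2\bigr)^2$ for all $u,w$, then
\[
\int_{\R^n}\varphi_1\int_{\R^n}\varphi_2\leq\Bigl(\int_{\R^n}\varphi_3\Bigr)^2 .
\]
The computation below follows \cite{lehec}. The exponential change of variable is classical, see \cite{ball-thesis,fm}.

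\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\int f>0$. Apply Proposition~\ref{cones} to the measure with density $f/\int f$, and let $c$ be the root of the resulting tree $(v_\sigma)$. This point depends on $f$ only, and we take $c=0$ if $f$ is even. Let $\rho$ and $g$ satisfy \eqref{duality}. By truncation and monotone convergence we may assume that $g$ is integrable. Put $I=\int_{\R^n}\rho(\abs{x})\,dx$.

Fix $\eps\in\{+,-\}^n$ and let $T$ be the matrix with columns $v_{\eps|1},\dotsc,v_{\eps|n}$. It is invertible because $C_\eps$ has positive measure. With $S=(T^*)^{-1}$ we have
\[
C_\eps=c+T(\R_+^n),\qquad D_\eps=S(\R_+^n).
\]
For $u\in\R^n$ write $\e^u=(\e^{u_1},\dotsc,\e^{u_n})$ and $J(u)=\e^{u_1+\dotsb+u_n}$, and let
\[
\varphi_1(u)=f(c+T\e^u)J(u),\qquad\varphi_2(u)=g(S\e^u)J(u),\qquad\varphi_3(u)=\rho(\abs{\e^u})J(u).
\]
The integrals of these three functions are
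\[
\frac1{\abs{\det T}}\int_{C_\eps}f,\qquad\abs{\det T}\int_{D_\eps}g,\qquad 2^{-n}I .
\]
Since $T\e^u\cdot S\e^w=\e^u\cdot\e^w=\abs{\e^{(u+w)/2}}^2$ and $J(u)J(w)=J\bigl(\frac{u+w}2\bigr)^2$, condition \eqref{duality} shows that the Pr\'ekopa-Leindler inequality applies. It gives
\[
\int_{C_\eps}f\int_{D_\eps}g\leq4^{-n}I^2 .
\]
As $\int_{C_\eps}f=2^{-n}\int_{\R^n}f$, this reads
\[
\int_{\R^n}f\int_{D_\eps}g\leq2^{-n}I^2 .
\]
By \eqref{cover} the $2^n$ sets $D_\eps$ cover $\R^n$, so summing over $\eps$ yields \eqref{conclusion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aak}
A.~Akopyan, S.~Avvakumov and R.~Karasev, Convex fair partitions into an arbitrary number of pieces, arXiv:1804.03057.

\bibitem{akm}
S.~Artstein-Avidan, B.~Klartag and V.~Milman, The Santal\'o point of a function, and a functional form of the Santal\'o inequality, Mathematika 51 (2004) 33--48.

\bibitem{ball-thesis}
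K.~Ball, Isometric problems in $\ell_p$ and sections of convex sets, PhD thesis, University of Cambridge, 1986.

\bibitem{ball}
K.~Ball, An elementary introduction to modern convex geometry, in \emph{Flavors of geometry} (S.~Levy, ed.), Cambridge University Press, 1997.

\bibitem{fm}
M.~Fradelizi and M.~Meyer, Some functional forms of Blaschke-Santal\'o inequality, Math. Z. 256 (2007) 379--395; arXiv:math/0609553.

\bibitem{lehec}
J.~Lehec, Partitions and functional Santal\'o inequalities, Arch. Math. 92 (2009) 89--94.

\bibitem{lehec-yaoyao}
J.~Lehec, On the Yao-Yao partition theorem, Arch. Math. 92 (2009) 366--376.

\bibitem{lehec-direct}
J.~Lehec, A direct proof of the functional Santal\'o inequality, C. R. Acad. Sci. Paris, S\'er.~I 347 (2009) 55--58.

\bibitem{manta-soberon}
M.~N.~Manta and P.~Sober\'on, Generalizations of the Yao-Yao partition theorem and the central transversal theorem, arXiv:2107.06233.

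\bibitem{santalo}
L.~A.~Santal\'o, Un invariante af\'{\i}n para los cuerpos convexos del espacio de $n$ dimensiones, Portugal. Math. 8 (1949) 155--161.

\bibitem{yaoyao}
A.~C.~Yao and F.~F.~Yao, A general approach to $d$-dimensional geometric queries, in \emph{Proceedings of the seventeenth annual ACM symposium on Theory of computing}, ACM Press (1985) 163--168.

\end{thebibliography}
\end{document}
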